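\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sub}{\subseteq}
\newcommand{\aco}{{\rm aco}}
\def\epsilon{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\numberwithin{equation}{section}

\title[Two theorems on $\varepsilon$-weakly precompact sets]
{Short proofs of two theorems on $\varepsilon$-weakly precompact sets, with sharp constants}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary: 46B50. Secondary: 46G10}

\keywords{$\varepsilon$-weakly precompact set; $\ell_1$-sequence; absolutely convex hull; Lebesgue-Bochner space}

\begin{document}

\begin{abstract}
Let $M$ be an $\epsilon$-weakly precompact subset of a Banach space~$X$.
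Rodr\'{i}guez showed that (a)~the absolutely convex hull of~$M$ and (b)~the set of $M$-valued
elements of $L_1(\mu,X)$, for a probability measure~$\mu$, are $2\epsilon$-weakly precompact.
We give short proofs of both theorems, the second one in its general form for multi-functions.
They rest on a single estimate for orthonormal sequences, which comes from Fatou's lemma and
Bessel's inequality. The proofs yield $\epsilon$ in place of~$2\epsilon$. This is best possible
and answers two questions of Rodr\'{i}guez.
\end{abstract}

\maketitle

\section{Introduction}

By Rosenthal's theorem~\cite{ros74}, a bounded sequence in a real Banach space~$X$ has a subsequence
which is either weakly Cauchy or equivalent to the unit vector basis of~$\ell_1$. Each alternative
can be measured. For a bounded sequence $(x_n)_{n\in\N}$ in~$X$, put
$$
	\delta(x_n):=\sup_{x^*\in B_{X^*}}
	\Big(\limsup_{n\to\infty}x^*(x_n)-\liminf_{n\to\infty}x^*(x_n)\Big),
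$$
and call $(x_n)_{n\in\N}$ an {\em $\ell_1$-sequence with constant $c>0$} if
$\|\sum_n a_nx_n\|\geq c\sum_n|a_n|$ for every finitely supported sequence of reals $(a_n)_{n\in\N}$.
The next notion is taken from Rodr\'{i}guez~\cite{rod}.

\begin{defi}
Given $\epsilon\geq 0$, a bounded set $M\sub X$ is {\em $\epsilon$-weakly precompact} if from each
sequence in~$M$ one can extract a subsequence on which $\delta$ is at most~$\epsilon$.
\end{defi}

The two measurements are linked by a result of Behrends \cite[Theorem~3.2]{beh}. We use it in
a form which differs from the original by a diagonal argument.

\begin{theo}[Behrends]\label{theo:Behrends}
Let $\epsilon\geq 0$. A bounded subset of a Banach space which is not $\epsilon$-weakly precompact
contains an $\ell_1$-sequence with some constant $c>\epsilon/2$.
\end{theo}

Starting from this, Rodr\'{i}guez proved the two main theorems of~\cite{rod} on $\epsilon$-weakly
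precompact sets. The first says that the absolutely convex hull of such a set is $2\epsilon$-weakly
precompact \cite[Theorem~2.3]{rod}. The second gives the same conclusion for uniformly integrable sets of
selectors of a multi-function with $\epsilon$-weakly precompact values \cite[Theorem~2.11]{rod}.
In each case he asked whether the factor~$2$ is optimal \cite[Questions~2.10 and~2.21]{rod}.
We know of no other proofs for $\epsilon>0$.

Here both theorems are deduced, without the factor~$2$, from one elementary estimate
(Lemma~\ref{lem:key}). Subsection~\ref{subsection:aco} treats convex hulls (Theorem~\ref{theo:aco}).
The proof in~\cite{rod} transfers the problem to norm compactness in $L_1[0,1]$. It uses the
injectivity of $L_\infty[0,1]$, the Stone space of a measure algebra, a quantitative Egorov theorem
from~\cite{kac} and a quantitative Mazur theorem. We need none of these. Instead, we make a given
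$\ell_1$-sequence of the hull orthogonal with respect to a measure on~$B_{X^*}$. Its constant is
then detected by linear functionals, and the modulus of a linear functional has the same supremum on
a set as on its absolutely convex hull.

Subsection~\ref{subsection:LB} treats selectors (Theorem~\ref{theo:LB}). There we keep the classical
device of multiplying by Rademacher functions, but work with a single functional on a product space.
This removes the cluster points in biduals, the iterated Lebesgue-Bochner spaces and the
reduction to uniformly bounded sequences which appear in~\cite{rod}.

Theorem~\ref{theo:Behrends} is the starting point of both approaches, and~\cite{rod} quotes Behrends' result
without proof. We recall a proof in Section~\ref{section:Behrends}, so that this note depends only on
basic functional analysis and measure theory.

\subsubsection*{Notation and terminology}

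Scalars are real throughout. The symbols $B_X$, $X^*$ and $\overline{\aco}(M)$ stand for the closed unit
ball of~$X$, the dual of~$X$ and the closed absolutely convex hull of $M\sub X$.
We also write $\langle x,x^*\rangle$ for $x^*(x)$. A map $\varphi$ from a measurable space to~$X^*$ is
{\em $w^*$-measurable} if $\langle x,\varphi(\cdot)\rangle$ is measurable for each $x\in X$.
Statements of~\cite{rod} are numbered as in its arXiv version.

\section{$\epsilon$-weakly precompact sets}\label{section:main}

We use $\ell_1$-sequences only through the following consequence of the Hahn-Banach theorem.
If $(z_n)_{n\in\N}$ is an $\ell_1$-sequence with constant~$c$ in a Banach space~$Z$, then for any
signs $\sigma_n\in\{-1,1\}$ there is $z^*\in B_{Z^*}$ such that
\begin{equation}\label{eqn:HB}
	z^*(z_n)=c\,\sigma_n \quad\text{for all $n\in\N$.}
\end{equation}
Indeed, $\sum_n a_nz_n\mapsto c\sum_n a_n\sigma_n$ is a well-defined functional of norm at most~$1$
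on the linear span of the sequence.

\subsection{Absolutely convex hulls}\label{subsection:aco}

The case $\epsilon=0$ of the next theorem is due to Stegall (see \cite[Addendum]{ros77} and also
\cite[Corollary~B]{ros07}).

\begin{theo}\label{theo:aco}
Let $\epsilon\geq 0$ and let $M$ be an $\epsilon$-weakly precompact subset of a Banach space~$X$.
Then $\overline{\aco}(M)$ is $\epsilon$-weakly precompact.
\end{theo}

The estimate we need sharpens \cite[Lemma~2.17]{rod}, where the bound~$\epsilon$ is obtained for the
Rademacher functions. The idea of subtracting a fixed function comes from that lemma.
We gain a factor~$2$ by subtracting the midpoint of the upper and lower limits instead of the lower limit.

\begin{lem}\label{lem:key}
Let $(S,\mathcal{S},\nu)$ be a probability space, $(e_n)_{n\in\N}$ an orthonormal sequence
in $L_2(\nu)$ and $\varphi:S\to B_{X^*}$ a $w^*$-measurable map. Then every sequence $(y_n)_{n\in\N}$
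in an $\epsilon$-weakly precompact subset of~$X$ satisfies
$$
	\limsup_{n\to\infty}\left|\int_S e_n\,\langle y_n,\varphi(\cdot)\rangle\,d\nu\right|
	\leq\frac{\epsilon}{2}.
$$
\end{lem}
\begin{proof}
Passing twice to a subsequence of indices, we may suppose that the upper limit is a limit and that
$\delta(y_n)\leq\epsilon$. The functions $g_n:=\langle y_n,\varphi(\cdot)\rangle$ are uniformly bounded, and
$$
	g:=\frac12\Big(\limsup_{n\to\infty}g_n+\liminf_{n\to\infty}g_n\Big)
$$
satisfies $\limsup_n|g_n-g|\leq\epsilon/2$ at every point of~$S$. We have
$$
	\left|\int_S e_ng_n\,d\nu\right|\leq\left|\int_S e_ng\,d\nu\right|+\|g_n-g\|_{L_2(\nu)}.
$$
The first summand tends to~$0$ by Bessel's inequality. The second has upper limit at most $\epsilon/2$,
by the reverse Fatou lemma for the uniformly bounded functions $|g_n-g|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:aco}]
Let $(x_n)_{n\in\N}$ be an $\ell_1$-sequence with constant~$c$ in the bounded set $\overline{\aco}(M)$.
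By Theorem~\ref{theo:Behrends}, it is enough to show that $c\leq\epsilon/2$.

Let $K$ be the compact space $(B_{X^*},w^*)$, and for $x\in X$ define $\hat{x}\in C(K)$ by
$\hat{x}(x^*):=x^*(x)$. Put $e_n:=\hat{x}_n/c$. Given $m\in\N$, use~\eqref{eqn:HB} to choose
$2^m$ points of~$K$ at which $(e_1,\dots,e_m)$ takes each value in $\{-1,1\}^m$ once.
Then $e_1,\dots,e_m$ are orthonormal for the uniform probability~$\nu_m$ on these points.
Let $\nu$ be a $w^*$-cluster point of $(\nu_m)_{m\in\N}$ in $C(K)^*$, regarded as a Borel
probability on~$K$. The products $e_ne_k$ are continuous, so the whole sequence $(e_n)_{n\in\N}$
is orthonormal in~$L_2(\nu)$.

The continuous linear functional $x\mapsto\int_K e_n\hat{x}\,d\nu$ takes the value~$c$ at the point
$x_n\in\overline{\aco}(M)$. Hence there is $y_n\in M$ with
$$
	\left|\int_K e_n\hat{y}_n\,d\nu\right|>c-\frac1n.
$$
Lemma~\ref{lem:key}, with $\varphi$ the identity map of~$K$, gives $c\leq\epsilon/2$.
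\end{proof}

\begin{rem}
Representing an $\ell_1$-sequence by independent signs is an idea already present in Stegall's
argument, as followed in~\cite{rod}. The use of $L_2(\nu)$ is related to the known fact that a space
containing~$\ell_1$ admits a non-compact $2$-summing operator into~$\ell_2$
(see the remarks after Theorem~1 of~\cite{ros07}). The passage from $x_n$ to~$y_n$ is the same
observation that makes Gaussian averages invariant under convex hulls, which is applied to shattering
dimensions in \cite[\S4]{men-ver}.
\end{rem}

\subsection{Lebesgue-Bochner spaces}\label{subsection:LB}

Fix a probability space $(\Omega,\Sigma,\mu)$ and a Banach space~$X$, and let $L_1(\mu,X)$ be the
space of Bochner integrable functions with its usual norm. A set $W\sub L_1(\mu,X)$ is
{\em uniformly integrable} if the functions $\|f(\cdot)\|$, $f\in W$, form a bounded
and uniformly integrable subset of $L_1(\mu)$. For $\epsilon=0$, the following theorem
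goes back to Bourgain~\cite{bou} and to Maurey and Pisier~\cite{pis}.

\begin{theo}\label{theo:LB}
Let $\epsilon\geq 0$. Suppose that a set $F(\omega)\sub X$ is given for each $\omega\in\Omega$ and that it is
$\epsilon$-weakly precompact for $\mu$-a.e.~$\omega$. Let $W\sub L_1(\mu,X)$ be a uniformly integrable set
such that each $f\in W$ satisfies $f(\omega)\in F(\omega)$ for $\mu$-a.e.~$\omega$. Then:
\begin{enumerate}
\item[(i)] if $W$ contains an $\ell_1$-sequence with constant~$c$, then $c\leq\epsilon/2$;
\item[(ii)] $W$ is $\epsilon$-weakly precompact.
\end{enumerate}
\end{theo}

No measurability is required of~$F$. Taking $F$ constant we obtain:

\begin{cor}\label{cor:LB}
For every $\epsilon$-weakly precompact set $M\sub X$, the set $L(M)$ of those $f\in L_1(\mu,X)$ which take
values in~$M$ almost everywhere is $\epsilon$-weakly precompact.
\end{cor}

We recall the standard description of functionals on a Lebesgue-Bochner space
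(cf.\ \cite[Theorem~1.5.4]{cem-men}), in the easy separable case. {\em If $X$ is separable,
$(S,\mathcal{S},\nu)$ is a probability space and $\Lambda\in B_{L_1(\nu,X)^*}$, then there is a
$w^*$-measurable map $\varphi:S\to B_{X^*}$ with}
\begin{equation}\label{eqn:dual}
	\Lambda(h)=\int_S\langle h(s),\varphi(s)\rangle\,d\nu(s)
	\quad\text{for all $h\in L_1(\nu,X)$.}
\end{equation}
To see this, let $D$ be a countable dense $\mathbb{Q}$-linear subspace of~$X$. For $x\in D$, represent
the functional $g\mapsto\Lambda(gx)$ on $L_1(\nu)$ by an $\mathcal{S}$-measurable function~$\varphi_x$ with
$|\varphi_x|\leq\|x\|$. For $s$ outside one null set, $x\mapsto\varphi_x(s)$ is $\mathbb{Q}$-linear
and so extends to some $\varphi(s)\in B_{X^*}$. Put $\varphi:=0$ on that null set.
Then $\varphi$ is $w^*$-measurable and~\eqref{eqn:dual} holds for the functions $gx$ with $g\in L_1(\nu)$ and $x\in D$,
whose linear span is dense.

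\begin{proof}[Proof of Theorem~\ref{theo:LB}]
By Theorem~\ref{theo:Behrends}, only~(i) needs proof. Let $(f_n)_{n\in\N}$ be an $\ell_1$-sequence with
constant~$c$ in~$W$. After a change on a null set, each $f_n$ is a pointwise limit of simple functions,
so they all take values in a separable closed subspace~$Y$. By the Hahn-Banach theorem, $\delta$ has the
same value in~$Y$ as in~$X$. Replacing $X$ by~$Y$ and $F(\omega)$ by $F(\omega)\cap Y$, we may therefore
suppose that $X$ is separable.

Let $\lambda$ be Lebesgue measure on the Borel sets of $[0,1]$ and let $(r_n)_{n\in\N}$ be the Rademacher
functions. The functions $h_n(\omega,t):=r_n(t)f_n(\omega)$ form an $\ell_1$-sequence with constant~$c$ in
$L_1(\mu\times\lambda,X)$, because $\|h_n\|=\|f_n\|$ and
$$
	\Big\|\sum_n a_nh_n\Big\|=\int_0^1\Big\|\sum_n a_nr_n(t)f_n\Big\|_{L_1(\mu,X)}\,dt\geq c\sum_n|a_n|.
$$
By~\eqref{eqn:HB}, some functional of norm at most~$1$ takes the value~$c$ at every~$h_n$.
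Represent it by $\varphi:\Omega\times[0,1]\to B_{X^*}$ as in~\eqref{eqn:dual}, and set
$$
	u_n(\omega):=\int_0^1 r_n(t)\,\langle f_n(\omega),\varphi(\omega,t)\rangle\,dt.
$$
Then $|u_n|\leq\|f_n(\cdot)\|$, and $\int_\Omega u_n\,d\mu=c$ by Fubini's theorem.

For $\mu$-a.e.~$\omega$, Lemma~\ref{lem:key} applies to the sequence $(f_n(\omega))_{n\in\N}$ and the
$w^*$-measurable map $\varphi(\omega,\cdot)$, and gives $\limsup_n u_n(\omega)\leq\epsilon/2$.
Thus the functions $(u_n-\epsilon/2)^+$ tend to~$0$ $\mu$-a.e. They are uniformly integrable, being dominated
by the functions $\|f_n(\cdot)\|$. By Vitali's convergence theorem,
$$
	c\leq\frac{\epsilon}{2}+\int_\Omega\Big(u_n-\frac{\epsilon}{2}\Big)^+d\mu
	\longrightarrow\frac{\epsilon}{2}\quad\text{as $n\to\infty$,}
$$
which proves~(i).
\end{proof}

\begin{rem}
None of the constants can be lowered. Given $\epsilon>0$, let $M$ consist of the unit vectors of~$\ell_1$
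multiplied by~$\epsilon/2$. They form an $\ell_1$-sequence with constant~$\epsilon/2$, and $\delta$
equals~$\epsilon$ on each of its subsequences, as~\eqref{eqn:HB} with alternating signs shows.
So $M$ is $\epsilon$-weakly precompact, but not $\epsilon'$-weakly precompact for any $\epsilon'<\epsilon$.
It remains to note that $\overline{\aco}(M)$ contains~$M$ and that $L(M)$ contains the constant functions with
values in~$M$. More generally, for the measure of weak non-precompactness
$$
	\beta_w(M)=\inf\{\epsilon\geq 0:\, M\text{ is $\epsilon$-weakly precompact}\}
$$
studied in \cite[\S3]{kal}, these two inclusions, Theorem~\ref{theo:aco} and Corollary~\ref{cor:LB} give
$\beta_w(\overline{\aco}(M))=\beta_w(L(M))=\beta_w(M)$ for every bounded set~$M$.
\end{rem}

\section{The theorem of Behrends}\label{section:Behrends}

Nothing in this section is new. The argument is the combinatorial one behind Rosenthal's
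theorem~\cite{ros74}, with the constant recorded.

\begin{proof}[Proof of Theorem~\ref{theo:Behrends}]
Take a sequence $(x_n)_{n\in\N}$ in the given set such that $\delta>\epsilon$ on all its subsequences.
For rationals $a,b$ with $b-a>\epsilon$ and an infinite set $N\sub\N$, let
$$
	O_{a,b}(N):=\Big\{x^*\in B_{X^*}:\,
	\liminf_{n\in N}x^*(x_n)<a \text{ and } \limsup_{n\in N}x^*(x_n)>b\Big\}.
$$
If $N'\setminus N$ is finite, then $O_{a,b}(N')\sub O_{a,b}(N)$.

{\em Step 1. There are a pair $(a,b)$ and an infinite set $N_0$ such that $O_{a,b}(N)\neq\emptyset$ for all
infinite $N\sub N_0$.} If not, enumerate the pairs as $(a_j,b_j)_{j\in\N}$ and choose infinite sets
$N_1\supseteq N_2\supseteq\cdots$ with $O_{a_j,b_j}(N_j)=\emptyset$. Take an infinite set~$N$ with
$N\setminus N_j$ finite for all~$j$. Then every $O_{a_j,b_j}(N)$ is empty, so $\delta\leq\epsilon$ on
$(x_n)_{n\in N}$, a contradiction.

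Fix such $a$, $b$ and~$N_0$. Write $O:=O_{a,b}$ and
$$
	A_n^{-}:=\{x^*\in B_{X^*}: x^*(x_n)<a\},\qquad A_n^{+}:=\{x^*\in B_{X^*}: x^*(x_n)>b\}.
$$
Call a set $S\sub B_{X^*}$ {\em large on} an infinite set~$N$ if $S$ meets $O(N')$ for every infinite $N'\sub N$.
Thus $B_{X^*}$ is large on~$N_0$.

{\em Step 2. If $S_1,\dots,S_q$ are large on~$N$, then there are $n\in N$ and an infinite set $N'\sub N$,
with $\min N'>n$, on which all the sets $S_i\cap A_n^{\pm}$ are large.}
If not, start from $P_0:=N$ and choose recursively $n_k:=\min P_{k-1}$, an infinite set
$P_k\sub P_{k-1}\setminus\{n_k\}$, an index~$i_k$ and a sign~$\sigma_k$ such that
\begin{equation}\label{eqn:empty}
	S_{i_k}\cap A_{n_k}^{\sigma_k}\cap O(P_k)=\emptyset.
\end{equation}
The pair $(i_k,\sigma_k)$ has a constant value $(i,\sigma)$ on some infinite set $J\sub\N$.
Let $P:=\{n_k:k\in J\}$ and pick $x^*\in S_i\cap O(P)$. Then $x^*\in A_{n_k}^{\sigma}$ for some $k\in J$.
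Moreover $x^*\in O(P_k)$, since $P\setminus P_k$ is finite. This contradicts~\eqref{eqn:empty}.

{\em Step 3. Conclusion.} Applying Step~2 repeatedly, beginning with $B_{X^*}$ and~$N_0$, we get
$m_1<m_2<\cdots$ such that $\bigcap_{k\leq l}A_{m_k}^{\sigma_k}\neq\emptyset$ for every $l\in\N$ and all signs
$\sigma_1,\dots,\sigma_l$. Given $t_1,\dots,t_l\in\R$, take $x^*$ in the intersection corresponding to
the signs of the~$t_k$ (counting $0$ as positive) and $y^*$ in the one corresponding to the opposite signs. Then
$$
	2\Big\|\sum_{k=1}^l t_kx_{m_k}\Big\|\geq\sum_{k=1}^l t_k\,(x^*-y^*)(x_{m_k})\geq(b-a)\sum_{k=1}^l|t_k|.
$$
So $(x_{m_k})_{k\in\N}$ is an $\ell_1$-sequence with constant $(b-a)/2>\epsilon/2$.
\end{proof}

\end{document}
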